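\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\sEnd}{\underline{\mathrm{End}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title{Universal deformation rings for dihedral blocks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a $2$-block of a finite group with dihedral defect groups of order at
least $8$ and three simple modules. We give a short proof of Bleher's theorem, which
lists the $B$-modules whose stable endomorphisms are scalars and determines their
universal deformation rings. The list follows from two elementary tests on string
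diagrams. The rings are read off from an order which is derived equivalent to the
block over the Witt vectors.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $2$, let $W$ be its ring of
Witt vectors, and let $F$ be the fraction field of $W$. All modules are finitely
generated. If $G$ is a finite group, a $kG$-module $V$ with $\sEnd_{kG}(V)=k$ has a
universal deformation ring $R(G,V)$, which depends only on the unique non-projective
indecomposable summand of $V$ \cite{BC}. It therefore suffices to consider
indecomposable modules with stable endomorphism ring $k$. These are called
\emph{stable bricks}.

Bleher and Chinburg \cite{BC} computed $R(G,V)$ for blocks with cyclic defect groups.
They asked whether it is always a subquotient of $WD$, where $D$ is a defect group of
the block of $V$. Bleher \cite{Bl09} proved this when $D$ is dihedral and the block is
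Morita equivalent to the principal block of a finite simple group. By \cite{GW,Er},
the simple group is then $\mathrm{PSL}_2(\mathbb F_q)$ with $q$ odd or $A_7$, and the
block has three simple modules. Her argument for non-principal blocks was corrected
in \cite{Bl14}. Modules with endomorphism ring $k$ in arbitrary tame blocks are
treated in \cite{BLS}.

Our aim is a simpler proof of \cite[Thms.~1.2 and 5.1]{Bl09}. Fix $d\ge3$, put
$n=2^{d-2}$, and let $\zeta\in\overline F$ be a root of unity of order $2n$. Define
\[
p_d(t)=\prod_{j=1}^{n-1}(t-\zeta^j-\zeta^{-j})\in W[t].
\]
This polynomial is congruent to $t^{n-1}$ modulo $2$. It has $d-2$ irreducible factors
over $F$, one for each possible order of $\zeta^j$.

\begin{thm}[Bleher]\label{thm:main}
Let $B$ be a block of $kG$ with three simple modules and with dihedral defect group
$D$ of order $2^d\ge8$. The stable bricks $V$ of $B$ form the following three families.
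\begin{enumerate}
\item[i.] All modules in $\mathfrak C\cup\Omega\mathfrak C$, for a certain component
$\mathfrak C$ of type $\mathbb ZA_\infty^\infty$ of the stable Auslander--Reiten
quiver. Here $R(G,V)$ is a quotient of $W$.
\item[ii.] The six modules on the boundaries of the two $3$-tubes. Here
$R(G,V)\cong k$.
\item[iii.] Two infinite $\Omega$-orbits. Here
\[
R(G,V)\cong W[[t]]/\bigl(p_d(t)(t-2),\,2p_d(t)\bigr).
\]
This ring is not a complete intersection, and modulo $2$ it is $k[t]/(t^n)$.
\end{enumerate}
Each of these rings is a subquotient of $WD$.
\end{thm}

Representatives of the families in each Morita class are given in \S\ref{ss:names}.

As in \cite{Bl09}, we use a derived equivalence to reduce to one special biserial
algebra $\Lambda$. We choose the one for $q\equiv3\pmod4$, where four of the six
arrows annihilate every stably zero map between non-projective indecomposable modules.
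By Tate duality, this restricts both the endomorphisms of a stable brick $M$ and the
maps $M\to\Omega M$. A similar test for the other two arrows and a counting argument
then leave only three shapes of diagram outside the $3$-tubes. This replaces the
case analysis of \cite[\S6]{Bl09}.

We also lift the derived equivalence to $W$. Families (ii) and (iii) are then
represented by modules of length two over an order $\Gamma$, and one formula gives
their deformation rings. It involves two constants of $\Gamma$, whose valuations are
determined by one inequality. We need no separate computation modulo $2$, no vertices
or Green correspondence, and no results on Klein four defect groups.

No lemma of \cite{Bl09} is used. We quote general facts from \cite{BC} and results of
Brauer, Erdmann, Linckelmann, Rickard and Butler--Ringel, as that paper does. The one
addition is Rickard's lifting theorem for tilting complexes.

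Several ideas come from earlier work. Recognizing $p_d$ through a central element, and
finding $R(G,V)$ as a subquotient of the group ring of a cyclic subgroup of $D$, are
due to Bleher \cite{Bl09,Bl14}. Lemma~\ref{lem:transfer} is a version for orders of
\cite[Lemma~2.2.2]{Bl09} and \cite[Prop.~3.2.6]{BV}. Studying tame blocks over $W$
through lifted tilting complexes is Eisele's method \cite{Ei12,Ei16}, although we do
not need his uniqueness theorems. Our maps between diagrams are the usual graph maps
\cite{Kr}, and their choice was suggested by viewing strings as curves, as in
\cite{OPS}. Lemma~\ref{lem:component} combines additive functions, as in \cite{We},
with a computation modelled on spherical twists \cite{ST,BPP}.

In \S\ref{s:prelim} we transfer deformation rings along stable equivalences. In
\S\ref{s:blocks} we introduce $\Lambda$ and $\Gamma$ and state the classification of
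stable bricks. Theorem~\ref{thm:main} is deduced in \S\ref{s:udr}. The classification
is proved in \S\ref{s:stable}, using the standard facts collected in
\S\ref{s:background}.

\section{Preliminaries: Universal deformation rings}\label{s:prelim}

\subsection{Deformations over orders}
An \emph{order} is a $W$-algebra $A$ which is free of finite rank over $W$. Let $V$ be
an $A/2A$-module, and let $R$ be a complete local commutative Noetherian $W$-algebra
with residue field $k$. A \emph{lift} of $V$ over $R$ is an $R$-free
$R\otimes_WA$-module $U$ with an isomorphism $k\otimes_RU\cong V$. If the functor of
isomorphism classes of lifts is representable, we write $R(A,V)$ for the representing
ring. If $\mathfrak m$ is its maximal ideal, its tangent space
$(\mathfrak m/(\mathfrak m^2,2))^*$ is $\Ext^1_{A/2A}(V,V)$. In particular, $R(A,V)$
is a quotient of $W$ exactly when $V$ has no self-extensions.

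For a block $A$ of $WG$ this ring is $R(G,V)$. By
\cite[Prop.~2.1, Cors.~2.5 and 2.8]{BC}, it exists when $\sEnd_{kG}(V)=k$, and it is
then unchanged by applying $\Omega$ or adding projective summands.

\subsection{Stable equivalences}

\begin{lem}\label{lem:transfer}
Let $A$ and $\Gamma$ be orders whose reductions modulo $2$ are self-injective. Let $X$
be an $A$-$\Gamma$-bimodule, projective on each side, such that
$\Phi=X\otimes_\Gamma-$ induces a stable equivalence between the reductions. If
$R(\Gamma,M)$ and $R(A,\Phi M)$ both exist, they are isomorphic.
\end{lem}

\begin{proof}
The functor $\Phi$ is exact, preserves projectives and lifts, and is bijective on
$\Ext^1$ over the reductions. Let $U$ be the universal lift over $R=R(\Gamma,M)$. Then
$\Phi U$ defines a map $R(A,\Phi M)\to R$ which is bijective on tangent spaces, hence
onto. Suppose it is not injective. Then it factors through a quotient $S$ of
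$R(A,\Phi M)$ such that $S\to R$ has kernel $\epsilon S\cong k$, and $\Phi U$ lifts to
$S$. Let $\mathfrak n$ be the maximal ideal of $S$.

Write $U=P/K$ with $P$ projective over $S\otimes_W\Gamma$. Multiplication by
$\epsilon$ induces
\[
\iota\colon M=P/(K+\mathfrak nP)\longrightarrow K/\mathfrak nK .
\]
This map is injective, because $P$ has an $S$-basis of which one part maps to an
$R$-basis of $U$ and the rest lies in $K$.

The module $U$ lifts to $S$ if and only if $\iota$ splits. Indeed, given a lift $U'$,
a map $P\to U'$ over $U$ restricts to a map $K\to\epsilon U'\cong M$ which splits
$\iota$. Conversely, given a splitting $K\to M$ with kernel $K'$, put $U'=P/K'$. Then
$U'/\epsilon U'=U$, and $\epsilon\colon U'/\mathfrak nU'\to\epsilon U'$ is bijective,
so $U'$ is $S$-free.

The same criterion for $\Phi U=\Phi P/\Phi K$ shows that $\Phi\iota$ splits. As $\Phi$
is injective on $\Ext^1$, the map $\iota$ splits. So $U$ lifts to $S$, and $S\to R$ has
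a section. The section is bijective on tangent spaces, hence onto. This contradicts
$\epsilon\ne0$.
\end{proof}

\section{Blocks with dihedral defect groups}\label{s:blocks}

From now on $B$ is as in Theorem~\ref{thm:main}, and $A$ is the block of $WG$ with
$A/2A=B$.

\subsection{The algebra $\Lambda$}
Take the quiver with vertices $0,1,2$ and one arrow $a_{ji}\colon i\to j$ for all
$i\ne j$, composing from right to left. Let $\Lambda$ be its path algebra over $k$
modulo the relations
\begin{gather*}
a_{lj}a_{ji}=0\quad(\{i,j,l\}=\{0,1,2\}),\qquad a_{01}a_{10}=a_{02}a_{20},\\
a_{i0}a_{0i}=(a_{ij}a_{ji})^n\quad(\{i,j\}=\{1,2\}).
\end{gather*}
This symmetric algebra is the basic algebra of the principal block of
$k\,\mathrm{PSL}_2(\mathbb F_q)$ when $q+1$ has $2$-part $2^d$ \cite{Er}. Linckelmann
\cite{Li} proved that blocks with three simple modules and the same dihedral defect
group are derived equivalent. Hence $B$ is derived equivalent to $\Lambda$.

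Write $e_i$, $S_i$ and $P_i=\Lambda e_i$ for the idempotent, the simple module and the
projective module at $i$. Call the four arrows at $0$ \emph{short}, and put
$s=a_{12}+a_{21}$. Then $P_0$ has basis $e_0,a_{10},a_{20},a_{01}a_{10}$. For $i=1,2$,
a basis of $P_i$ is $a_{0i},e_i,se_i,\dots,s^{2n}e_i$. Let $M_{ij}$ be the uniserial
module of length two with top $S_i$ and socle $S_j$. For $\{i,j\}=\{1,2\}$ we have
\begin{equation}\label{eq:boundary}
\Omega M_{0i}=M_{j0},\qquad\Omega M_{j0}=sP_j,\qquad\Omega(sP_j)=M_{0i}.
\end{equation}
These six modules form the boundaries of the two $3$-tubes. The following result is
proved in \S\ref{s:stable}.

\begin{prop}\label{prop:bricks}
Let $\mathfrak C_0$ be the stable Auslander--Reiten component of $S_0$. The stable
bricks of $\Lambda$ are the modules in $\mathfrak C_0\cup\Omega\mathfrak C_0$ and
those in the $\Omega$-orbits of $M_{01}$, $M_{02}$, $M_{12}$ and $M_{21}$. The modules
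in $\mathfrak C_0\cup\Omega\mathfrak C_0$ have no self-extensions.
\end{prop}

For modules over a symmetric algebra, put $(M,N)^m=\sHom(M,\Omega^{-m}N)$. By Tate
duality this space is naturally dual to $(N,M)^{-1-m}$. If $\Omega^3E\cong E$, then
\[
h_E(M)=\sum_{m\in\mathbb Z/3}\dim_k\,(E,M)^m
\]
is constant on $\Omega$-orbits.

\subsection{Ordinary characters}
Let $\sigma\in D$ have order $2n$. We use these results of Brauer \cite{Br} (see also
\cite[\S5]{Bl14}). The block $B$ has $n+3$ irreducible characters. Exactly $n-1$ of
them, $\chi_1,\dots,\chi_{n-1}$, have height one, and these agree on elements of odd
order. For a suitable numbering and a suitable irreducible Brauer character $\varphi$
of $C_G(\sigma)$, their generalized decomposition numbers are
$d^{\,\sigma}_{\chi_j,\varphi}=\zeta^j+\zeta^{-j}$.

Let $\mathcal O$ be the integral closure of $W$ in $\overline F$.

\begin{lem}\label{lem:center}\leavevmode
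\begin{enumerate}
\item[i.] The central idempotent $\varepsilon_\chi$ of an irreducible character $\chi$
of $B$ satisfies $2^d\varepsilon_\chi\in\mathcal O\otimes_WZ(A)$.
\item[ii.] There is $z\in Z(A)$ which acts as $\zeta^j+\zeta^{-j}$ in the
representation affording $\chi_j$, for every $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $\varepsilon_\chi=\frac{\chi(1)}{|G|}\sum_g\chi(g^{-1})g$ and
$2^d\chi(1)/|G|\in W$. For (ii), let $e\in WC_G(\sigma)$ be a primitive idempotent
belonging to $\varphi$. Restricting $\chi$ to $C_G(\sigma)$ gives the standard formula
$\chi(\sigma e)=d^{\,\sigma}_{\chi,\varphi}$. So the central element
$\sum_{g\in G/\langle\sigma\rangle}g\sigma eg^{-1}$ of $WG$ acts in $\chi_j$ as
\[
\frac{[G:\langle\sigma\rangle]}{\chi_j(1)}\,(\zeta^j+\zeta^{-j}).
\]
The first factor does not depend on $j$, and it is a unit of $W$ since $\chi_j$ has
height one. Divide by it and project to $A$.
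\end{proof}

\subsection{An order lifting $\Lambda$}\label{ss:order}
A tilting complex over the reduction of an order lifts to a tilting complex over the
order, and the endomorphism ring of the lift is an order reducing to the original
endomorphism ring \cite[Thm.~3.3]{Ri2}. So $A$ has a tilting complex $T$ such that
$\Gamma=\End(T)^{\mathrm{op}}$ is an order with $\Gamma/2\Gamma=\Lambda$. Lift the
$e_i$ to orthogonal idempotents of $\Gamma$, and lift $a_{ji}$ to
$\Gamma_{ji}=e_j\Gamma e_i$, keeping the notation.

By \cite{Ri1}, $T$ comes from a two-sided tilting complex, which remains one after
tensoring with $k$ or $\overline F$. This has two standard consequences.
\begin{enumerate}
\item[(a)] A high syzygy $X$ in a projective bimodule resolution of this complex
satisfies the hypotheses of Lemma~\ref{lem:transfer}
(\cite[Cor.~5.5]{Ri1}, \cite[Prop.~6.3.8]{KZ}).
\item[(b)] We may identify $Z(\Gamma)$ with $Z(A)$. The algebra
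$\overline F\otimes_W\Gamma$ is semisimple, and it has one simple module $L_\chi$ for
each irreducible character $\chi$ of $B$, with the same central character.
\end{enumerate}
If $V_\chi$ affords $\chi$, then $\Hom_A^\bullet(T,V_\chi)$ has homology $L_\chi$,
concentrated in one degree. Taking Euler characteristics for each summand of $T$, we
see that the \emph{dimension vector} $(\dim e_iL_\chi)_{i=0,1,2}$ depends only on the
decomposition numbers of $\chi$. In particular, it is the same for
$\chi_1,\dots,\chi_{n-1}$.

By Nakayama's lemma, each $\Gamma_{ii}$ is generated over $W$ by one element, hence is
commutative, and $\Gamma_{ji}=a_{ji}\Gamma_{ii}=\Gamma_{jj}a_{ji}$ for $i\ne j$. The
ranks of the $\Gamma_{ji}$ are the entries of the Cartan matrix
\begin{equation}\label{eq:cartan}
\begin{pmatrix}2&1&1\\1&n+1&n\\1&n&n+1\end{pmatrix}.
\end{equation}

\section{Universal deformation rings}\label{s:udr}

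\subsection{Modules of length two}

\begin{lem}\label{lem:formula}
If $\{i,j,l\}=\{0,1,2\}$, then $R(\Gamma,M_{ij})$ exists and equals $\Gamma_{ii}/I$,
where $I=\{b\in\Gamma_{ii}\mid a_{ji}b\in\Gamma_{jl}\Gamma_{li}\}$.
\end{lem}

\begin{proof}
The ideal $I$ is proper and contains $\Gamma_{il}\Gamma_{li}$. Hence
$U=\Gamma e_i/(\Gamma e_l\Gamma e_i+\Gamma I)$ is free over $\Gamma_{ii}/I$, acting on
the right, with basis $e_i,a_{ji}$. It is a lift of $M_{ij}$.

Any lift $U'$ over a ring $R$ has $e_lU'=0$ and an $R$-basis $v,a_{ji}v$, where
$v\in e_iU'$ lifts the generator of $M_{ij}$. The rule $bv=\phi(b)v$ defines a
homomorphism $\phi\colon\Gamma_{ii}\to R$ which kills $I$ and depends only on the
isomorphism class of $U'$. The map $e_i\otimes1\mapsto v$ is an isomorphism of lifts
$U\otimes_\phi R\to U'$. So $U$ is universal.
\end{proof}

\begin{prop}\label{prop:rings}
If $\{i,j\}=\{1,2\}$, then $R(\Gamma,M_{0i})\cong k$ and
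\[
R(\Gamma,M_{ij})\cong W[[t]]/\mathfrak m\,p_d(t),\qquad\text{where }\mathfrak m=(2,t).
\]
\end{prop}

\begin{proof}
By symmetry we may take $(i,j)=(1,2)$.

\emph{Step 1: the dimension vectors.}
As $\Gamma_{ii}$ is commutative, $\dim e_iL_\chi\le1$ for all $i$ and $\chi$. Put
$\mathcal X_i=\{\chi\mid e_iL_\chi\ne0\}$. The numbers $|\mathcal X_i\cap\mathcal X_j|$
are the entries of \eqref{eq:cartan}. Since there are $n+3$ characters,
inclusion--exclusion gives $|\mathcal X_0\cap\mathcal X_1\cap\mathcal X_2|=1$. So the
dimension vectors are $(1,1,1)$, $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, once each, and
$(0,1,1)$, taken $n-1$ times.

\emph{Step 2: the relations.}
We have $\Gamma_{10}=Wa_{10}$ and $\Gamma_{20}=Wa_{20}$, so
\[
a_{21}a_{10}=c\,a_{20},\qquad a_{12}a_{20}=c'a_{10}\qquad\text{with }c,c'\in2W.
\]
Every arrow acts non-trivially on the simple module of dimension vector $(1,1,1)$,
because $\Gamma_{ji}=a_{ji}\Gamma_{ii}$. Hence $\theta=cc'\ne0$.

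Let the variable $t$ act as $a_{12}a_{21}$. Then $\Gamma_{11}=W[t]/(f)$ and
$\Gamma_{21}=a_{21}\Gamma_{11}\cong W[t]/(g)$, with $f$ and $g$ monic, $f\equiv t^{n+1}$
and $g\equiv t^n$ modulo $2$. After rescaling $a_{01}$, we also have
$a_{10}a_{01}=u(t)$ with $u$ monic of degree $n$. From $a_{21}g(t)=0$ and
$(t-\theta)a_{10}=0$ we get $f=tg=(t-\theta)u$. Thus
\[
f=t(t-\theta)p,\qquad g=(t-\theta)p,\qquad u=tp
\]
for a monic $p\in W[t]$ with $p\equiv t^{n-1}$ modulo $2$. Now
\[
c\,a_{20}a_{01}=a_{21}\,t\,p(t)=\theta\,a_{21}p(t),
\qquad\text{so}\qquad a_{20}a_{01}=c'a_{21}p(t).
\]
Since $\Gamma_{12}\Gamma_{20}=Wc'a_{10}$ and $\Gamma_{20}\Gamma_{01}=Wa_{20}a_{01}$,
Lemma~\ref{lem:formula} gives
\begin{equation}\label{eq:rings}
R(\Gamma,M_{01})\cong W/(c'),\qquad
R(\Gamma,M_{12})\cong W[[t]]/\bigl((t-\theta)p,\;c'p\bigr).
\end{equation}

\emph{Step 3: the polynomial $p$.}
We claim that $2^{d-2}$ divides $p(0)$, and that an automorphism of the $W$-algebra
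$W[[t]]$ takes $(p_d)$ to $(p)$. For $d=3$ this is clear, as $p_3=t$ and $p\in t+2W$.

Let $d\ge4$. The roots of $f$ are distinct, and they are the eigenvalues of $t$ on the
lines $e_1L_\chi$ with $\chi\in\mathcal X_1$. The roots $\theta$ and $0$ belong to the
dimension vectors $(1,1,1)$ and $(0,1,0)$. The $n-1>1$ characters $\chi_j$ share a
dimension vector, which must be $(0,1,1)$. So they correspond to the roots $t_j$ of
$p$. With $z$ as in Lemma~\ref{lem:center}, write $ze_1=r(t)$, where $r\in W[t]$. Then
\[
r(t_j)=\zeta^j+\zeta^{-j}\qquad(1\le j\le n-1).
\]
So $r$ gives a Galois equivariant bijection from the roots of $p$ to those of $p_d$.
Hence $p$ has $d-2$ monic irreducible factors. Each is a power of $t$ modulo $2$, so
$2^{d-2}$ divides $p(0)$.

The root $t_*$ of $p$ with $r(t_*)=\sqrt2$ lies in $F(\sqrt2)$ and is not a unit, so it
lies in $\sqrt2\,W[\sqrt2]$. Therefore $\sqrt2\equiv r(0)+r'(0)t_*$ modulo
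$2W[\sqrt2]$. This forces first $r(0)\in2W$ and then $r'(0)\in W^\times$. So
$t\mapsto r(t)$ is an automorphism of $W[[t]]$. The series $p_d(r(t))$ is divisible by
$p$ and has order $n-1$ modulo $2$, so it is a unit times $p$. This proves the claim.

\emph{Step 4: the constants.}
Let $\chi$ have dimension vector $(0,1,0)$. Then $\varepsilon_\chi e_1=g(t)/g(0)$ in
$\overline F[t]/(f)$. As $g$ is monic of degree $n$, Lemma~\ref{lem:center}(i) shows
that $g(0)=-cc'p(0)$ divides $2^d$. Writing $\nu$ for the $2$-adic valuation, we get
\[
d\ \ge\ \nu(c)+\nu(c')+\nu(p(0))\ \ge\ 1+1+(d-2).
\]
So $\nu(c')=1$, and $(t-\theta,c')=\mathfrak m$. Automorphisms preserve $\mathfrak m$,
so the result follows from \eqref{eq:rings} and Step 3.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The stable equivalence of \S\ref{ss:order}(a) commutes with $\Omega$ and preserves
$\Ext^1$ and the stable Auslander--Reiten quiver. By Proposition~\ref{prop:bricks}, the
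stable bricks of $B$ are the images of (i) $\mathfrak C_0\cup\Omega\mathfrak C_0$,
(ii) the $\Omega$-orbits of $M_{01},M_{02}$, and (iii) the $\Omega$-orbits of
$M_{12},M_{21}$. In (i) there are no self-extensions, so $R(G,V)$ is a quotient of $W$.
The rings in (ii) and (iii) are given by Lemma~\ref{lem:transfer} and
Proposition~\ref{prop:rings}, since $\mathfrak m=(t-2,2)$.

By \S\ref{ss:AR}, the only string modules of length at most two in tubes are the
$M_{0i}$ and $M_{i0}$. So $S_0$, $M_{12}$ and $M_{21}$ lie in components of type
$\mathbb ZA_\infty^\infty$ and have infinite $\Omega$-orbits. To separate the two orbits
in (iii), take $E=M_{01}$ and use \eqref{eq:boundary}. We have $h_E(M_{12})>0$, since
$sP_2$ maps onto $M_{12}$. There are no non-zero maps from $M_{01}$ or $M_{20}$ to
$M_{21}$, and every map $sP_2\to M_{21}$ extends to $P_2$. So $h_E(M_{21})=0$.

Let $R=W[[t]]/\mathfrak m\,p_d$. Then $R/2R=k[t]/(t^n)$. The ring $R$ has dimension
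one, and the class of $p_d$ is non-zero and killed by $\mathfrak m$. So $R$ is not
Cohen--Macaulay, and hence not a complete intersection.

Finally, $\sigma+\sigma^{-1}$ acts semisimply on $\overline FD$ with eigenvalues
$\zeta^j+\zeta^{-j}$ for $0\le j\le n$. So it generates a subring
$W[t]/((t^2-4)p_d)$ of $WD$. This subring maps onto $R$ and onto every quotient of
$W$. \qed

\subsection{The three Morita classes}\label{ss:names}
We match the families with the modules named in
\cite[Props.~4.1.1, 4.2.1 and 4.2.4]{Bl09}. Family (ii) is already described
intrinsically, and family (iii) consists of the stable bricks with self-extensions.
For $q\equiv3\pmod4$, Proposition~\ref{prop:bricks} gives the list.

In the other two cases, denote the simple modules by $T_i$ and their projective covers
by $Q_i$, and write uniserial modules as words, from top to socle. The projectives are
as follows \cite{Er}. For $q\equiv1\pmod4$ we have $Q_1=(1020)^n1$ and $Q_2=(2010)^n2$.
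For $A_7$ we have $\rad Q_1/\soc Q_1=1\oplus020$ and $Q_2=20102$. In both cases
$\rad Q_0/\soc Q_0$ is a sum of two uniserial modules with tops $T_1$ and $T_2$.

So $T_0$ has no self-extensions and is not on the boundary of a tube. We may therefore
take $\mathfrak C$ to be its component. Also $\Omega^3T_2\cong T_2$, and $h_{T_2}(V)$ is
the multiplicity of $T_2$ in $\soc V\oplus\tp V\oplus\tp\Omega V$. The following pairs
represent the two orbits in (iii); in each, $h_{T_2}$ vanishes on the first module and
not on the second.
\begin{itemize}
\item For $q\equiv1\pmod4$, take $1020$ and $2010$. They have endomorphism ring $k$, and
the quotients of length $8$ of $Q_1$ and $Q_2$ are self-extensions.
\item For $A_7$, take $T_1$, which has a self-extension, and the string module
$Y=(0\leftarrow1\to1\leftarrow0\leftarrow2)$. The radical of $\End(Y)$ is spanned by
$Y\to Y/T_0\subset Q_1\to Y$, so $Y$ is a stable brick. The module
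$\Omega Y=(2\leftarrow0\leftarrow1\to1\leftarrow0\leftarrow2)$ maps onto $Y$, so $Y$ has
a self-extension.
\end{itemize}

\section{Stable endomorphism rings and Ext groups}\label{s:stable}

We now prove Proposition~\ref{prop:bricks}, using \S\ref{s:background} freely. All
modules are $\Lambda$-modules. The $M_{ij}$ have endomorphism ring $k$, so the next
lemma shows that all the listed modules are stable bricks.

\subsection{The component of $S_0$}

\begin{lem}\label{lem:component}
Every $M$ in $\mathfrak C_0$ satisfies $(M,M)^0=k$ and $(M,M)^1=0$.
\end{lem}

\begin{proof}
Let $E$ be one of the six modules in \eqref{eq:boundary}. No $\Omega^mE$ lies in
$\mathfrak C_0$, so $h_E$ is additive on the almost split sequences of $\mathfrak C_0$.
Its values on the $\Omega^2$-orbits of $\mathfrak C_0$ therefore form a non-negative
arithmetic progression indexed by $\mathbb Z$, which must be constant. Exactly one
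module in the orbit of $E$ has top $S_0$, so the constant is $h_E(S_0)=1$. Thus, for $M$
in $\mathfrak C_0$, the space $(E,M)^m$ is non-zero for just one residue of $m$ modulo
$3$, and then has dimension one. By duality the same holds for $(M,E)^m$.

The lemma holds for $S_0$, and every $\Omega^2$-orbit of $\mathfrak C_0$ is reached from
$S_0$ by adding hooks. So suppose it holds for $M$, and let
\[
\eta\colon\quad0\to M\to M'\to E\to0
\]
be the addition of a hook. Then $\eta\in(E,M)^1$ is non-zero. The map $M'\to E$ is stably
non-zero, since $M'$ is not a summand of $M$. By duality and the first paragraph,
\[
(E,M)^m\ne0\iff m\equiv1,\qquad(M,E)^m\ne0\iff m\equiv1,
\]
\[
(M',E)^m\ne0\iff m\equiv0,\qquad(E,M')^m\ne0\iff m\equiv2.
\]
The long exact sequences of $\eta$ now give $(M',M')^0\cong(M,M')^0\cong(M,M)^0=k$.

The map $(E,M)^1\to(M',M)^1$ is onto, because $(M,M)^1=0$, and it kills the generator
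$\eta$. So $(M',M)^1=0$. As $(M',E)^1=0$, we get $(M',M')^1=0$.
\end{proof}

\subsection{Two tests for stable bricks}
Call a homomorphism \emph{visible} if some short arrow does not annihilate its image.

\begin{lem}\label{lem:zero}
Let $M$ and $N$ have no projective summands, and suppose that $f\colon M\to N$ factors
through a projective module. Then $f(M)\subseteq\rad N$, and $f$ is not visible. If
$v\in M$ and $s^lv=0$ with $1\le l\le2n$, then $sf(v)\in s^{2n+2-l}N$.
\end{lem}

\begin{proof}
In a factorization $M\to P\to N$ with $P$ projective, the first map lands in $\rad P$
and the second kills $\soc P$. A short arrow maps $\rad P$ into $\soc P$. The Jordan
blocks of $s$ on $P$ have sizes $1$ and $2n+1$, so $s$ maps the kernel of $s^l$ on $P$
into $s^{2n+2-l}P$.
\end{proof}

\begin{lem}\label{lem:visible}
If $M$ is a stable brick, then no non-invertible endomorphism of $M$ is visible, and no
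map $M\to\Omega M$ is visible.
\end{lem}

\begin{proof}
A non-invertible endomorphism is nilpotent, hence stably zero, and
Lemma~\ref{lem:zero} applies. Next choose a surjection $M\to S$ with $S$ simple. It is
stably non-zero, so $\sHom(M,M)\to\sHom(M,S)$ is injective. By duality,
$\sHom(S,\Omega M)\to\sHom(M,\Omega M)$ is onto. So every map $M\to\Omega M$ is the sum
of a map through $S$ and a map through a projective module. Short arrows annihilate the
images of both.
\end{proof}

Let $M$ be a string module, or a band module of multiplicity one with its scalar placed
on a short arrow. Call the basis vectors at the vertex $0$ \emph{nodes}. Deleting the
nodes leaves chains $v,sv,\dots,s^{l-1}v$ with $1\le l\le2n$. We call such a chain an
\emph{arm} of \emph{length} $l$, with top $v$ and bottom $s^{l-1}v$. The arms are
Jordan blocks of $s$ on $M$.

Short arrows are maximal paths. So, unless $M=S_0$, each node is either a
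\emph{source}, which maps to the bottom of each adjacent arm, or a \emph{sink}, to which
the top of each adjacent arm maps. A node has two \emph{sides}: side $i\in\{1,2\}$
carries at most one arm, attached by $a_{i0}$ or $a_{0i}$. An arm between two nodes is
\emph{inner}. It has length at least $2$ and joins a source to a sink. The two sides
which it joins have the same number exactly when its length is odd.

Most of the maps below identify a quotient of one module with a submodule of another,
both spanned by parts of the diagrams.

\begin{lem}\label{lem:arms}
If such a module $M$ is a stable brick, then every arm of length $l$ with
$3\le l\le2n-1$ has $l\in\{3,2n-1\}$, and all these arms have their bottoms at the same
vertex.
\end{lem}

\begin{proof}
Take two arms, possibly equal, with tops $v,v'$ and lengths $l\le l'$. Suppose that
$2\le r<l$, and that $v$ and $s^{l'-r}v'$ lie at the same vertex. The upper $r$ vectors
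of the first arm span a quotient of $M$. The lower $r$ vectors of the second span an
isomorphic submodule. This gives a non-invertible endomorphism $f$ with
$sf(v)=s^{l'-r+1}v'\ne0$. Since $f$ is stably zero, Lemma~\ref{lem:zero} gives
$l'-r+1\ge2n+2-l$, that is,
\[
r<l+l'-2n.
\]
For a single arm with $l\ge4$, take $r=l-2$ to get $l\ge2n-1$. For two arms with $l\ge3$
and bottoms at different vertices, take $r=l-1$ to get $l'\ge2n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bricks}}
It remains to show that every stable brick $M$ is on the list. We may replace $M$ by any
module in its $\Omega$-orbit.

\medskip\noindent\emph{Step 1: reductions.}
Suppose that $M$ lies in a $3$-tube, off the boundary. By \eqref{eq:boundary}, $\Omega^3$
fixes the boundary and hence the whole tube, so $\Omega M\cong\Omega^{-2}M$. There are
irreducible maps $M\twoheadrightarrow M'\hookrightarrow\Omega^{-2}M$, with $M'$ one step
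nearer to the boundary. The module $M'$ maps onto a boundary module, which we may take to
be some $M_{0i}$ after translating $M$. Then $M\to\Omega M$ is visible, against
Lemma~\ref{lem:visible}.

A band module of multiplicity greater than one is also excluded, since the nilpotent part
of its Jordan block gives a visible endomorphism.

So we may assume that $M$ is a band module of multiplicity one, or that it is obtained
from a string by adding a hook at each end. Each end of the string then has one of the
following forms:
\begin{enumerate}
\item[(E1)] a sink followed by an arm of length $2n$;
\item[(E2)] a source followed by an arm of length $1$;
\item[(E3)] a sink.
\end{enumerate}

\medskip\noindent\emph{Step 2: counting sides.}
Call a side of a source \emph{low} if its arm has length at most $2$. Call a side of a
sink \emph{low} if its arm has length $2n$ or is absent. All other sides are
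\emph{high}. The sides facing the ends of a string are low. An inner arm of length $2$ or
$2n$ joins a low side to a high side. Any other inner arm joins two high sides; we call it
a \emph{middle} arm.

By Lemma~\ref{lem:arms}, all middle arms are attached at both ends to sides with one and
the same number, say $1$. The other inner arms have even length. So, walking away from a
middle arm, we enter every node by side $1$ and leave it by side $2$, and we never meet a
middle arm again. Hence a string has at most one middle arm, and a band has none.

If $M$ has $r$ nodes, it has $r-1$ inner arms if it is a string and $r$ if it is a band.
Thus at most $r$ of its $2r$ sides are high.

\medskip\noindent\emph{Step 3: no node has two high sides.}
Suppose that the node $y$ has two high sides. By Step 2, another node $x$ has two low
sides. Both arms of $y$ are inner. Their lengths are at least $3$ if $y$ is a source, and
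at most $2n-1$ if $y$ is a sink.

If $x$ and $y$ are of the same kind, put $M'=M$. Otherwise put $M'=\Omega M$. By
\S\ref{ss:strings}, passing to $\Omega M$ changes the kind of $y$ and replaces the length
$l$ of each of its arms by $2n+2-l$. In either case $M'$ has a node $y'$ of the same kind
as $x$, with two arms satisfying the bounds above.

If $x$ is a source, then $x$ and its arms span a quotient of $M$. This quotient embeds in
$M'$ with $x\mapsto y'$, because the arms of $y'$ are strictly longer than those of $x$.
If $x$ is a sink, shorten each of its arms from below to the length of the corresponding
arm of $y'$. The shortened arms and $x$ span a quotient of $M$, which again embeds in $M'$
with $x\mapsto y'$. In both cases we obtain a visible map $M\to M'$ which kills $y$. This
contradicts Lemma~\ref{lem:visible}.

\medskip\noindent\emph{Step 4: tails.}
Leave a node by a low side. If there is a next node, we enter it by a high side, and by
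Step 3 we leave it by a low side. So from then on we leave each source along an arm of
length $2$ and each sink along an arm of length $2n$, until we reach an end of the form
(E1), (E2) or (E3). We call this part of the diagram a \emph{tail}. With nodes drawn as
$\circ$, it follows the periodic pattern
\[
\circ\leftarrow\underbrace{\bullet\to\cdots\to\bullet}_{2n}
\leftarrow\underbrace{\circ\to\bullet}
\leftarrow\underbrace{\bullet\to\circ}\leftarrow\cdots
\]
in which the braces mark maximal paths. Thus a tail at a sink is a sequence of hooks. A
tail at a source is a short arrow followed by a sequence of hooks. Three shapes remain.

\medskip\noindent\emph{Case 1: a string without a middle arm.}
Only $r-1$ sides are high, so some node has two low sides, and hence two tails. If it is a
sink, $M$ is obtained by adding hooks to $S_0$. If it is a source, $M$ is obtained by
adding hooks to $P_0/\soc P_0=\Omega^{-1}S_0$. So $M$ lies in
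$\mathfrak C_0\cup\Omega\mathfrak C_0$.

\medskip\noindent\emph{Case 2: a string with a middle arm.}
Let this arm have length $l$ and join the source $x$ to the sink $y$. By Step 3, the rest
of $M$ consists of a tail at $x$ and a tail at $y$. If $y$ is not an end of the string,
then by \S\ref{ss:strings} the module $\Omega M$ again consists of a middle arm and two
tails, and it has two pieces fewer. (The ends change according to
$\mathrm{(E1)}\mapsto\mathrm{(E2)}\mapsto\mathrm{(E3)}\mapsto\mathrm{(E1)}$.) So we may
assume that $y$ is an end.

Suppose that the tail at $x$ contains another node $y'$. As $l$ is odd, the string begins
\[
\underbrace{y\leftarrow i\to j}\to\cdots\to i\leftarrow x\to
\underbrace{j\leftarrow i\to y'}\cdots,\qquad\{i,j\}=\{1,2\}.
\]
The first brace spans a quotient and the second an isomorphic submodule. This gives a
visible endomorphism which kills $x$, against Lemma~\ref{lem:visible}.

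So the tail at $x$ is a single arrow. Then $M$ is obtained by adding one hook at each end
to the lower $l-1$ vectors of the middle arm. Hence the stable brick $\Omega^2M$ is a
single arm of even length $l-1\le2n-2$. By Lemma~\ref{lem:arms} this length is $2$, so
$\Omega^2M$ is $M_{12}$ or $M_{21}$.

\medskip\noindent\emph{Case 3: a band.}
The whole band follows the pattern of Step 4. Its arms have even length, so its word
repeats after one source and one sink. Since a band is not a proper power, it has just
these two nodes. Up to exchanging $1$ and $2$, the module $M$ therefore has generators
$x,v,u$ at the vertices $0,1,2$ and defining relations
\[
a_{10}x=a_{12}u,\qquad a_{02}u=a_{01}v,\qquad s^{2n-1}v=\lambda\,a_{20}x,
\]
with $\lambda\in k^\times$. Consider the projective cover $\Lambda\to M$ sending
$e_0,e_1,e_2$ to $x,v,u$. As $k$ has characteristic $2$, its kernel $\Omega M$ contains
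\[
x'=a_{01}+a_{02},\qquad v'=\lambda(a_{10}+a_{12}),\qquad u'=s^{2n-1}e_1+\lambda a_{20}.
\]
These elements satisfy the same three relations, with common values $s^{2n}e_1$,
$\lambda a_{01}a_{10}$ and $\lambda s^{2n}e_2$. So they define a map $M\to\Omega M$. It is
visible, since $a_{10}x'\ne0$. By Lemma~\ref{lem:visible}, this case does not occur. \qed

\section{Background: String and band modules}\label{s:background}

We record the standard description of the modules for a special biserial algebra
(\cite[\S3]{BR}, \cite[Ch.~II]{Er}) in the case of $\Lambda$.

\subsection{Indecomposable modules}\label{ss:strings}
The algebra $\Lambda/\soc\Lambda$ is a string algebra. Its non-zero paths of positive
length are the short arrows and the paths $s^me_i$ with $i\in\{1,2\}$ and $1\le m<2n$. The
\emph{maximal} paths are the short arrows and the two paths $s^{2n-1}e_i$. They give the
six uniserial modules in \eqref{eq:boundary}.

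Every non-projective indecomposable $\Lambda$-module is a string module or a band module.
A \emph{string module} has a basis arranged along a line. Each basis vector lies at a
vertex, and of any two neighbors one is sent to the other by an arrow. All other products
of arrows with basis vectors vanish. Directed paths in this diagram are non-zero in
$\Lambda/\soc\Lambda$, and two arrows which both enter, or both leave, a basis vector are
distinct.

A \emph{band module} of multiplicity one is given by such a diagram on a circle, whose
cyclic word is not a proper power. One arrow acts with a scalar $\lambda\in k^\times$,
which can be moved to any position by rescaling the basis. For multiplicity $m$, each
basis vector is replaced by $k^m$ and $\lambda$ by a Jordan block. Every band contains a
short arrow.

Cutting a diagram wherever its direction changes divides it into directed \emph{pieces}.
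The \emph{complement} of a piece $\pi$ starting at $i$ is the path $\pi'$ for which
$\pi'\pi$ spans $\soc P_i$. Suppose that $M$ is a band module of multiplicity one, or a
string module whose two end pieces are distinct maximal paths pointing towards the ends.
The projective cover of $M$ has one summand for each peak, and its kernel $\Omega M$ has
the following diagram. Delete the end pieces, if any, and replace every other piece by its
complement, pointing in the opposite direction. We do not keep track of the scalar of a
band.

\subsection{Auslander--Reiten components}\label{ss:AR}
The Auslander--Reiten translation is $\Omega^2$. Band modules lie in $1$-tubes. String
modules lie in components of type $\mathbb ZA_\infty^\infty$ or in two $3$-tubes, whose
boundaries are given by the maximal paths. In a tube, irreducible maps towards the
boundary are onto, and those away from it are injective.

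\emph{Adding a hook} to a string means prolonging it at one end by a maximal path,
attached by an arrow from the top of that path to the old end. If $M'$ is obtained from
$M$ in this way, there is a non-split exact sequence $0\to M\to M'\to E\to0$, where $E$ is
the module of the maximal path and $M\to M'$ is irreducible. Adding one hook at each end
of $M$ gives $\Omega^{-2}M$. A shortest string in a component of type
$\mathbb ZA_\infty^\infty$ can be prolonged by hooks indefinitely at both ends. The
strings so obtained, with at least one hook added at each end, meet every $\Omega^2$-orbit
of the component.

\end{document}
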